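\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\covol}{covol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ab}{\mathrm{ab}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

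\title[Regulators of isospectral manifolds]
{Regulators of isospectral manifolds and characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Page proved that the squared regulator quotients of Sunada
isospectral manifolds are rational, involve only primes dividing the order of
the covering group $G$, and are controlled by the $G$-module structure of the
homology of the cover. We give a short self-contained proof. Its algebraic part
uses one identity of characteristic polynomials twice, over the real numbers and
modulo $p$. Its topological part compares periods of harmonic forms. We also
show that the integral homology of the cover does not determine the regulator
quotient in general, which answers a question of Bartel and Page.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $G$ be a finite group. A formal sum $\Theta=\sum_j n_jU_j$ of subgroups of
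$G$ with integer coefficients is called a \emph{$G$-relation} if there is an
isomorphism of $\Q[G]$-modules
\begin{equation}\label{eq:relation}
\bigoplus_{n_j>0}\Q[G/U_j]^{\oplus n_j}\;\cong\;
\bigoplus_{n_j<0}\Q[G/U_j]^{\oplus(-n_j)}.
\end{equation}
Sunada \cite{Sunada} showed that a $G$-covering $X\to Y$ of closed Riemannian
manifolds and a $G$-relation $U_1-U_2$ give rise to isospectral manifolds
$X/U_1$ and $X/U_2$. By the Cheeger--M\"uller Theorem \cite{Cheeger,Mueller},
these share an alternating product, over all degrees $i$, of orders of torsion
homology and of regulators. Here the \emph{regulator} $\Reg_i(M)$ is the
covolume of $H_i(M,\Z)$ modulo torsion for the inner product coming from
harmonic forms (Notation \ref{not:forms}).

Bartel and Page \cite{BP} studied the regulators one degree at a time. Their
main theorem is the following. In it, $\cC_\Theta$ is the regulator constant of
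Dokchitser--Dokchitser \cite{DD}, an isomorphism invariant of $G$-modules that
is recalled in Definition \ref{def:regconst}.

\begin{theorem}[Bartel--Page]\label{thm:main}
Let $X\to Y$ be a $G$-covering of closed oriented Riemannian manifolds of
dimension $d$, and let $\Theta=\sum_j n_jU_j$ be a $G$-relation. For $i\ge0$ put
$R_i=\prod_j\Reg_i(X/U_j)^{2n_j}$. Then:
\begin{enumerate}
\item $R_i$ is rational, and $\ord_pR_i=0$ for every prime $p\nmid\#G$;
\item $R_i\equiv\cC_\Theta(H_i(X,\Q))$ modulo $(\Q^\times)^2$, so that this
class is determined by the $G$-module $H_i(X,\Q)$;
\item $R_{d-1}=R_1^{-1}$, and if the prime $p$ divides none of the orders
$\#U_j^{\ab}$, then
\[
\ord_pR_{d-1}=\ord_p\cC_\Theta(H_{d-1}(X,\Z_{(p)})),
\]
so that this valuation is determined by the $G$-module $H_{d-1}(X,\Z_{(p)})$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. As in \cite{BP}, and in the
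work of Bartel \cite[\S2]{Bartel} on number fields, we write $R_i$ as a
regulator constant times the square of an index. From there, the existing proof
rests on three results, for each of which we substitute a direct argument.

\begin{itemize}
\item \emph{Regulator constants do not depend on the pairing.} This is
\cite[Theorem 2.17]{DD}, proved by decomposing into irreducible representations
and distinguishing cases. We only need inner products. Two of them differ by a
$G$-automorphism, and its determinants on the fixed spaces cancel in a relation
(Proposition \ref{prop:indep}).

\item \emph{Regulator constants are units at primes $p\nmid\#G$.} This is
obtained in \cite[\S3]{Bartel} from the fact that \eqref{eq:relation} persists
over $\Z_{(p)}$, which comes from integral and modular representation theory. We
instead count fixed points in a discriminant group, by reducing characteristic
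polynomials modulo $p$ (Proposition \ref{prop:unit}).

\item \emph{The index is prime to $p$ in parts (1) and (3).} In \cite{BP} this
comes from the Cartan--Leray spectral sequence. Our index is the order of the
cokernel of a pushforward map, and it is bounded by lifting cycles and loops
(Lemma \ref{lem:coker}).
\end{itemize}

\noindent
The first two arguments use the same identity, Lemma \ref{lem:charpoly}. The only
result of representation theory that enters is Maschke's Theorem. From topology
we use the theorems of Hodge and de Rham, Poincar\'e duality, and covering
spaces.

There is a second known approach to such quotients. One chooses an integral map
realising \eqref{eq:relation} and compares its determinant with that of its
adjoint; see \cite[\S3]{Bartel}, \cite[Proposition 3.20]{DGKM}, and, for Hecke
operators on homology, \cite{BPV}. This also gives rationality and independence
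of the pairing. One then excludes a prime $p$ by choosing the map to be
invertible at $p$, which again calls for \eqref{eq:relation} over $\Z_{(p)}$.
The proof below uses \eqref{eq:relation} over $\Q$ only.

The statements of our two algebraic lemmas are classical. Lemma
\ref{lem:charpoly} is Artin formalism, in the form that underlies the proof of
Sunada's theorem by Frobenius reciprocity \cite{Pesce}. Lemma \ref{lem:finite}
is a variant of Wielandt's fixed point formula \cite{Wielandt}, and also follows
from the theory of Brauer characters; compare \cite{Boltje}. What we contribute
is the derivation of the whole theorem from the first of these lemmas.

Bartel and Page ask at the end of \cite[\S3]{BP} whether $R_i$ is always
determined by the $\Z[G]$-module $H_i(X,\Z)$. The description of the index as a
cokernel leads to a negative answer, and shows that the hypothesis on $p$ in
part (3) cannot be dropped.

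\begin{proposition}\label{prop:counter}
Let $p$ be a prime and $G=(\Z/p\Z)^2$. There exist a $G$-relation, a closed
oriented Riemannian $8$-manifold $X$, and two free isometric actions of $G$ on
$X$, both trivial on $H_*(X,\Z)$, such that $R_7=1$ for one action and
$R_7=p^{-2(p-1)}$ for the other.
\end{proposition}

Section \ref{sec:algebra} contains the algebra, and Section \ref{sec:manifolds}
the topology and the proof of Theorem \ref{thm:main}. Section \ref{sec:example},
which is not needed for the theorem, proves Proposition \ref{prop:counter}.

Throughout, manifolds are closed, connected and oriented, and covering groups act
by orientation preserving isometries. Modules are finitely generated left
modules. We write $A^{\fr}$ for an abelian group $A$ modulo its torsion, and
$\Z_{(p)}$ for the localisation of $\Z$ at $p$. We fix $G$ and a $G$-relation
$\Theta=\sum_jn_jU_j$.

\section{Determinants in $G$-relations}\label{sec:algebra}

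\begin{lemma}\label{lem:charpoly}
Let $A$ be an endomorphism of an $\R[G]$-module $V$. Then
\[
\prod_j\det(t-A\mid V^{U_j})^{n_j}=1\quad\text{in }\R(t).
\]
If $A$ is invertible, then also $\prod_j\det(A\mid V^{U_j})^{n_j}=1$.
\end{lemma}
\begin{proof}
We have $\Hom_{\Q[G]}(\Q[G/U],V)=V^U$ for every $U\le G$. So applying
$\Hom_{\Q[G]}(-,V)$ to \eqref{eq:relation} gives an $\R$-linear isomorphism
\[
\bigoplus_{n_j>0}(V^{U_j})^{\oplus n_j}\cong
\bigoplus_{n_j<0}(V^{U_j})^{\oplus(-n_j)}
\]
that commutes with $A$. Thus $A$ has the same characteristic polynomial and the
same determinant on both sides.
\end{proof}

Let $S$ be one of $\Z$, $\Z_{(p)}$, $\Q$, and let $L$ be an
\emph{$S[G]$-lattice}, that is, an $S$-free $S[G]$-module. Put
$V=\R\otimes_SL$. Since fixed vectors are cut out by rational linear equations,
an $S$-basis of $L^U$ is an $\R$-basis of $V^U$. For an inner product $b$ on
$V$, write $\det(b\mid L^U)$ for the Gram determinant of such a basis. It is well
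defined up to $(S^\times)^2$.

\begin{definition}[\cite{DD}]\label{def:regconst}
Let $b$ be a $G$-invariant inner product on $V$. The \emph{regulator constant}
of $L$ is
\[
\cC_\Theta(L)=\prod_j\det\Bigl(\frac{1}{\#U_j}\,b\Bigm|L^{U_j}\Bigr)^{n_j}
\in\R^\times/(S^\times)^2.
\]
\end{definition}

\begin{proposition}\label{prop:indep}
The class $\cC_\Theta(L)$ is independent of $b$, and lies in
$\Q^\times/(S^\times)^2$.
\end{proposition}
\begin{proof}
Any other invariant inner product has the form $b(Ax,y)$ for a $G$-automorphism
$A$ of $V$. Passing to it multiplies the $j$-th determinant by
$\det(A\mid V^{U_j})$, so by Lemma \ref{lem:charpoly} the product is unchanged.
Summing the $G$-translates of the standard inner product for a basis of $L$
gives an invariant $b$ that is $S$-valued on $L$, whence the second assertion.
\end{proof}

In particular, $\cC_\Theta(L)$ depends only on the isomorphism class of $L$. It
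is a rational number when $S=\Z$, and has a well-defined $p$-adic valuation when
$S=\Z_{(p)}$. For a $\Z[G]$-lattice $L$, a $\Z$-basis of $L^U$ is an $S$-basis
of $(S\otimes L)^U$, so
\begin{equation}\label{eq:basechange}
\cC_\Theta(S\otimes L)\equiv\cC_\Theta(L)\pmod{(S^\times)^2}.
\end{equation}

For the rest of this section, let $p$ be a prime not dividing $\#G$. For
$U\le G$, the element $e_U=\frac1{\#U}\sum_{u\in U}u$ projects any
$\Z_{(p)}[G]$-module onto its $U$-fixed part. Hence taking $U$-fixed points is
exact on such modules.

\begin{lemma}\label{lem:finite}
Every finite $\Z_{(p)}[G]$-module $D$ satisfies $\prod_j(\#D^{U_j})^{n_j}=1$.
\end{lemma}
\begin{proof}
By exactness we may assume that $D$ is simple. Then $pD=0$, and by Maschke's
Theorem $D\cong\F_p[G]e$ for an idempotent $e\in\F_p[G]$. Let $a\in\Z[G]$ be any
element reducing to $e$, and let $A$ be right multiplication by $a$ on
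$V=\R[G]$.

The sums over the cosets $Ug$ form a basis of each of $V^U$, $\Z[G]^U$ and
$\F_p[G]^U$. So $\det(t-A\mid V^U)$ is a monic polynomial in $\Z[t]$, and its
reduction modulo $p$ is the characteristic polynomial of $x\mapsto xe$ on
$\F_p[G]^U$. This map is a projection onto $(\F_p[G]e)^U\cong D^U$, so the
reduced polynomial vanishes at $t=1$ to order $\dim_{\F_p}D^U$. Now reduce the
identity of Lemma \ref{lem:charpoly} modulo $p$ and take orders of vanishing at
$t=1$. This gives $\sum_jn_j\dim_{\F_p}D^{U_j}=0$.
\end{proof}

\begin{proposition}\label{prop:unit}
Every $\Z_{(p)}[G]$-lattice $L$ satisfies $\ord_p\cC_\Theta(L)=0$.
\end{proposition}
\begin{proof}
Choose $b$ to be $\Z_{(p)}$-valued on $L$. Let
$L^*=\{v\in\Q\otimes L: b(v,L)\subseteq\Z_{(p)}\}$ be the dual lattice, so that
$D=L^*/L$ is a finite $\Z_{(p)}[G]$-module. If $v$ is fixed by $U$, then
$b(v,L)=b(v,e_UL)=b(v,L^U)$. Hence $(L^*)^U$ is the dual lattice of $L^U$ in
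$(\Q\otimes L)^U$. A Gram matrix expresses a basis in terms of its dual basis,
so
\[
\ord_p\det(b\mid L^U)=\ord_p\bigl((L^*)^U:L^U\bigr)=\ord_p\#D^U.
\]
The factors $1/\#U_j$ are units at $p$, and Lemma \ref{lem:finite} finishes the
proof.
\end{proof}

\section{Periods and regulators in coverings}\label{sec:manifolds}

We first recall some standard facts, which can be found in \cite{Rosenberg} and
\cite{Hatcher}.

\begin{notation}\label{not:forms}
Let $M$ be a Riemannian $d$-manifold, and let $\cH^k(M)$ be its space of harmonic
$k$-forms, with the inner product $\int_M\omega\wedge*\omega'$. By the theorems
of Hodge and de Rham, integration embeds $H_k(M,\Z)^{\fr}$ as a full lattice in
the dual space of $\cH^k(M)$. Its covolume is $\Reg_k(M)$. The dual lattice
$\cH^k_\Z(M)\subset\cH^k(M)$ consists of the harmonic forms with integer
periods, and is identified with $H^k(M,\Z)^{\fr}$.

Poincar\'e duality is an isomorphism $\cH^k_\Z(M)\to H_{d-k}(M,\Z)^{\fr}$ that
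commutes with orientation preserving isometries of $M$. It sends $\eta$ to the
functional $\omega\mapsto\pm\int_M\omega\wedge\eta$, so it is an isometry,
because the Hodge star is one. Therefore
\begin{equation}\label{eq:duality}
\Reg_{d-k}(M)=\covol\cH^k_\Z(M)=\Reg_k(M)^{-1}.
\end{equation}
\end{notation}

Now let $X\to Y$ and $R_i$ be as in Theorem \ref{thm:main}. For $U\le G$, let
$\pi\colon X\to X/U$ be the projection, and put
\[
Q_k(U)=\coker\bigl(\pi_*\colon H_k(X,\Z)\to H_k(X/U,\Z)^{\fr}\bigr).
\]

\begin{lemma}\label{lem:coker}
The group $Q_k(U)$ is killed by $\#U$, and so is finite. The group $Q_1(U)$ is a
quotient of $U^{\ab}$.
\end{lemma}
\begin{proof}
Given a singular cycle $z$ on $X/U$, replace each simplex by the sum of its
lifts to $X$. The result is a cycle whose pushforward is $\#U\cdot z$. For the
second assertion, the surjection $\pi_1(X/U)\to Q_1(U)$ kills the image of
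$\pi_1(X)$, so it factors through $U$, and hence through $U^{\ab}$.
\end{proof}

\begin{proposition}\label{prop:formula}
For $0\le i\le d$ we have
\[
R_i=\cC_\Theta\bigl(H_i(X,\Z)^{\fr}\bigr)\cdot
\prod_j\bigl(\#Q_{d-i}(U_j)\bigr)^{2n_j}.
\]
\end{proposition}
\begin{proof}
Put $k=d-i$. Let $V=\cH^k(X)$, with its inner product $b$, and let
$L=\cH^k_\Z(X)$. Then $b$ is $G$-invariant, and $L\cong H_i(X,\Z)^{\fr}$ as a
$G$-module.

Let $U\le G$. Since $\pi$ is a local isometry of degree $\#U$ and $U$-invariant
forms descend, $\pi^*$ is an isometry from $\cH^k(X/U)$ onto
$(V^U,\frac1{\#U}b)$. A form $\pi^*\omega$ lies in $L$ if and only if $\omega$
has integer periods on $\pi_*H_k(X,\Z)$. Thus $L^U$ corresponds to the dual of
the image of $H_k(X,\Z)$ in $H_k(X/U,\Z)^{\fr}$. Duality of lattices preserves
indices, so $L^U$ contains $\pi^*\cH^k_\Z(X/U)$ with index $\#Q_k(U)$. By
\eqref{eq:duality},
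\[
\Reg_i(X/U)^2=\det\Bigl(\frac1{\#U}\,b\Bigm|L^U\Bigr)\cdot\bigl(\#Q_k(U)\bigr)^2.
\]
Take $U=U_j$, raise to the power $n_j$, and multiply over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i>d$ there is nothing to prove. Otherwise put $L=H_i(X,\Z)^{\fr}$ and
$q=\prod_j(\#Q_{d-i}(U_j))^{n_j}\in\Q^\times$, so that $R_i=\cC_\Theta(L)q^2$ by
Proposition \ref{prop:formula}.

(1) The number $\cC_\Theta(L)$ is rational by Proposition \ref{prop:indep}. If
$p\nmid\#G$, then $\ord_p\cC_\Theta(L)=0$ by \eqref{eq:basechange} and
Proposition \ref{prop:unit}, and $\ord_pq=0$ by Lemma \ref{lem:coker}.

(2) This follows from \eqref{eq:basechange}, since $\Q\otimes L=H_i(X,\Q)$.

(3) The equality $R_{d-1}=R_1^{-1}$ follows from \eqref{eq:duality}. Let
$i=d-1$. Then $\ord_pq=0$, by the second assertion of Lemma \ref{lem:coker}.
Moreover $H_{d-1}(X,\Z)\cong H^1(X,\Z)$ is torsion-free, so
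$\Z_{(p)}\otimes L=H_{d-1}(X,\Z_{(p)})$, and we conclude by
\eqref{eq:basechange}.
\end{proof}

\begin{remark}
The exact formula in \cite[\S3]{BP} uses the regulator constant of $H_i(X,\Z)$
with its torsion retained. This means replacing $L^U$ by the image $L_U$ of
$H_i(X,\Z)^U\cong H^k(X,\Z)^U$ in $L$. In the notation of the proof of
Proposition \ref{prop:formula}, we have
$\pi^*\cH^k_\Z(X/U)\subseteq L_U\subseteq L^U$, and the error term of \cite{BP}
is the index of the first inclusion. Absorbing the square of the second index
into the determinant turns our formula into theirs.
\end{remark}

\begin{remark}
Lemma \ref{lem:finite} also yields the result of \cite{BP} on torsion homology
at primes $p\nmid\#G$. Let $T=H_i(X,\Z)[p^\infty]$. The lifting map $\tau$ from
the proof of Lemma \ref{lem:coker} satisfies $\pi_*\tau=\#U$ and
$\tau\pi_*=\sum_{u\in U}u$, so it identifies $H_i(X/U,\Z)[p^\infty]$ with $T^U$.
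A finite abelian $p$-group is determined by the orders of its $p^m$-torsion
subgroups for all $m$. Applying Lemma \ref{lem:finite} to each $T[p^m]$
therefore gives
\[
\bigoplus_{n_j>0}H_i(X/U_j,\Z)[p^\infty]^{\oplus n_j}\cong
\bigoplus_{n_j<0}H_i(X/U_j,\Z)[p^\infty]^{\oplus(-n_j)}.
\]
\end{remark}

\section{An example}\label{sec:example}

The following example proves Proposition \ref{prop:counter}.

\begin{example}
Let $G=\mu_p\times\mu_p\subset\C^\times\times\C^\times$, and let
$C_0,\dots,C_p$ be its subgroups of order $p$. The representation
$\bigoplus_m\Q[G/C_m]$ contains the trivial character $p+1$ times and every
other character once. So $\Theta=\{1\}-\sum_mC_m+pG$ is a $G$-relation. It
satisfies $\sum_jn_j=0$ and $\prod_j(\#U_j)^{n_j}=p^{p-1}$.

Let $E=S^1\times S^1\subset\C\times\C$ and
$N=S^3\times S^3\subset\C^2\times\C^2$, and give $X=E\times N$ the product
metric. The group $G$ acts freely and isometrically on each of $E$ and $N$ by
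scalar multiplication. We let it act on $X$ either through $E$ alone or through
$N$ alone. Both actions extend to the connected group $S^1\times S^1$, so they
preserve the orientation and are trivial on homology. In both cases, then,
$L=H_7(X,\Z)$ is the trivial module $\Z^2$, and
\[
\cC_\Theta(L)=\prod_j\bigl((\#U_j)^{-2}\det(b\mid L)\bigr)^{n_j}=p^{-2(p-1)}.
\]

For the action through $E$, we have $X/U=(E/U)\times N$. Here $E\to E/U$ is a
covering of tori of degree $\#U$ and $N$ is simply connected, so
$\#Q_1(U)=\#U$. Proposition \ref{prop:formula} gives $R_7=1$.

For the action through $N$, we have $X/U=E\times(N/U)$, and $N/U$ has finite
fundamental group. So $H_1(X/U,\Z)^{\fr}=H_1(E,\Z)$ and $Q_1(U)=0$. Proposition
\ref{prop:formula} now gives $R_7=p^{-2(p-1)}$.
\end{example}

\end{document}
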